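# A short proof of the Cohen–Zakharov theorem on moderate doubling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen and Zakharov proved that for independent random variables $X,Y$ in $\mathbb F_2^n$, entropy becomes almost additive after one divides by a subspace of dimension $O_\varepsilon(H[X]+H[Y])$. We give a short proof from the basic Shannon inequalities. It has no local-to-global step, and it does not assume the polynomial Freiman–Ruzsa theorem. A separate final section shows that the best implied constant has order exactly $\varepsilon 2^{1/\varepsilon}$.

## 1. Introduction

Logarithms are to base 2, and $\pi_V$ is the quotient map by a subspace $V$.

**Theorem 1.** *Let $\varepsilon>0$, and let $X,Y$ be independent random variables in $\mathbb F_2^n$. There is a subspace $V$ with $\dim V\le 2^{16/\varepsilon}H[X+Y]$ such that*
$$H[\pi_VX+\pi_VY]\ge(1-\varepsilon)\bigl(H[\pi_VX]+H[\pi_VY]\bigr).$$

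In particular, with $L=2^{16/\varepsilon}$,
$$
\begin{gathered}
\dim V\le L\,(H[X]+H[Y]),\\
H[\pi_VX+\pi_VY]\ge H[\pi_VX]+H[\pi_VY]-\varepsilon(H[X]+H[Y]).
\end{gathered}\tag{1}
$$
The existence of such an $L$, depending only on $\varepsilon$, is the main theorem of Cohen and Zakharov [CZ, Theorem 1.2].

### Previous proofs

Cohen and Zakharov obtained $L=\varepsilon^{-O(1/\varepsilon)}$. Park [P, Corollary 9.2] reorganised their argument around *sparse* families of distributions. He obtained the entropy inequality of Theorem 1 with $\dim V\le\frac12 2^{320/\varepsilon}(H[X]+H[Y])$. To my knowledge, this is the simplest previous proof and the best previous bound.

Both proofs depend on two substantial ingredients:

1. The entropic polynomial Freiman–Ruzsa (PFR) theorem of Gowers, Green, Manners and Tao [GGMT]. It supplies a subspace $V(u,w)$ for each pair of fibres.
2. A local-to-global lemma ([CZ, Lemma 5.2], [P, Lemma 5.1]). It merges these subspaces by random sampling, using submodularity on the subspace lattice and a fibring inequality for nested subspaces.

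### What is new

One inequality, Lemma 4, replaces both ingredients. It extends the inequality defining sparsity from subspaces to arbitrary distributions. It can be averaged over fibres, so there are no subspaces to merge.

Lemma 4 has the strength of PFR, and we prove it in full. The proof is a short self-improvement argument. Its only input is a lemma about four independent copies, which the rest of the proof needs anyway.

The method also determines the optimal constants. Let $L(\varepsilon)$ be the least $L$ for which (1) can always be achieved. Let $C(\varepsilon)$ be the least $C$ such that every $X$, with independent copy $X'$, admits a subspace $V$ with
$$\dim V\le C\,H[X],\qquad H[\pi_VX]\le(1+\varepsilon)\bigl(H[X+X']-H[X]\bigr).\tag{2}$$
This version arises from a conjecture of Abbe, Sandon, Shashkov and Viazovska [ASSV]. Park proved $2-o(1)\le\varepsilon\log C(\varepsilon)\le320+o(1)$ and left the leading constant open.

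**Theorem 2.** *As $\varepsilon\to0$, we have $L(\varepsilon)=\Theta(\varepsilon\,2^{1/\varepsilon})$ and $C(\varepsilon)=\Theta(\varepsilon\,4^{1/\varepsilon})$.*

Theorem 1 is proved in Sections 2 and 3. Section 4 is needed only for Theorem 2.

### What is borrowed

Sparsity for families, Lemma 5(a), and the plan of inducting on the sparsity parameter are from [P], which builds on the induction in [CZ]. Lemma 3 is the fibring identity and "endgame" of [GGMT], in the form given in [P, Section 6]. The proof of Lemma 4 uses the sum, fibre and endgame moves of [GGMT], applied to one variable with side information. The operations $Z^\pm$ below are Arıkan's polar transform [A]. Everything we use from these papers is proved here.

## 2. Sources

A *source* $Z=(X\mid W)$ is a random variable $X$ in a finite $\mathbb F_2$-vector space, together with a finitely valued random variable $W$, its side information. Its *fibres* $Z_w$ are the laws of $X$ given $W=w$. A random variable or a law is a source with constant side information.

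Given sources $Z=(X\mid W)$ and $T=(Y\mid W')$, always realised **independently**, put
$$H(Z)=H[X\mid W],\qquad Z+T=(X+Y\mid W,W'),\qquad \pi_VZ=(\pi_VX\mid W),$$
$$s(Z,T)=H(Z)+H(T)-H(Z+T),\qquad d(Z,T)=H(Z+T)-\tfrac12H(Z)-\tfrac12H(T).$$
Both $s$ and $d$ are symmetric and nonnegative. Each equals the average of its values on independently chosen fibres. Write
$$s(Z)=s(Z,Z),\qquad d(Z)=d(Z,Z)=H(Z)-s(Z),\qquad \bar d(Z)=\mathbb E_w\,d(Z_w).$$

The chain rule gives $s(Z,T)=H[Y\mid X+Y,W,W']$. Since conditioning reduces entropy, we get the following monotonicity.

> **(M)** Giving either source more side information can only decrease $s(Z,T)$. Adding an independent source to either one can only increase $s(Z,T)$.

For the second statement, condition on the added summand.

With $(X_i,W_i)$ independent copies of $(X,W)$, define
$$Z^+=(X_1+X_2\mid W_1,W_2),\qquad Z^-=(X_1\mid X_1+X_2,W_1,W_2),\qquad Z^{-+}=(Z^-)^+.$$
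Then
$$H(Z^+)=H(Z)+d(Z)=2H(Z)-s(Z),\qquad H(Z^-)=H(Z)-d(Z)=s(Z).\tag{3}$$

Let $U_V$ be uniform on $V$, so that $H(Z+U_V)=H(\pi_VZ)+\dim V$. For $0<\delta\le1$, call $Z$ *$\delta$-sparse* if
$$s(Z,U_V)=H(Z)-H(\pi_VZ)\le\delta\dim V\quad\text{for every subspace }V.$$
By (M), sparsity is preserved by removing an independent summand and by adding side information. In particular, if $Z^+$ is $\delta$-sparse then so is $Z$, and if $Z$ is $\delta$-sparse then so is $Z^-$.

## 3. Proof of Theorem 1

**Lemma 3 (four copies).** *For every source $Z$ there is a number $I=I(Z)\ge0$ such that*
$$s(Z^+)+s(Z^-)=2s(Z)+I,\qquad d(Z^+)+d(Z^-)=2d(Z)-I,\qquad \bar d(Z^{-+})\le3I.$$

*Proof.* Take four independent copies $(X_i,W_i)$ and put
$$Q=(X_1+X_2+X_3+X_4,\,W_1,\dots,W_4),$$
$$A=X_1+X_2,\qquad B=X_1+X_3,\qquad C=X_2+X_3=A+B.$$
By symmetry, $A$, $B$ and $C$ have the same entropy $h$ given $Q$. Let $I=h-H[B\mid A,Q]\ge0$.

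By the definitions, $s(Z^+)=H[A\mid Q]=h$ and $Z^{-+}=(B\mid A,Q)$. Hence
$$s(Z^-)=2H(Z^-)-H(Z^{-+})=2s(Z)-h+I.$$
This is the first identity. The second is equivalent to it by (3).

Let $B'$ be a conditionally independent copy of $B$ given $(A,Q)$, and let $C'=A+B'$. The variable $B+B'=C+C'$ is a function of $(B,B')$ and also a function of $(C,C')$. Submodularity gives
$$H[B+B'\mid Q]+H[B,B',C,C'\mid Q]\le H[B,B'\mid Q]+H[C,C'\mid Q]\le4h.$$
The second term on the left equals $H[A,B,B'\mid Q]=h+2(h-I)$. So $H[B+B'\mid Q]\le h+2I$, and
$$\bar d(Z^{-+})=H[B+B'\mid A,Q]-H[B\mid A,Q]\le(h+2I)-(h-I)=3I.\qquad\square$$

Sparsity says that $s(Z,T)\le\delta H(T)$ when $T$ is uniform on a subspace. The key lemma extends this to every $T$.

**Lemma 4.** *If $Z$ is $\delta$-sparse, then every source $T$ on the same space satisfies*
$$s(Z,T)\le\delta H(T)+5\,\bar d(T).$$

*Proof.* Put $g(T)=s(Z,T)-\delta H(T)$, so that $g(T)=\mathbb E_w\,g(T_w)$. Fix $\theta>0$. Call $K\ge0$ *admissible* if
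$$g(T)\le\theta+K\,d(T)\quad\text{for all sources }T.\tag{4}$$
Applying (4) to each fibre and averaging, we see that an admissible $K$ also satisfies
$$g(T)\le\theta+K\,\bar d(T)\quad\text{for all sources }T.\tag{5}$$
Since $\theta$ is arbitrary, it suffices to show that $5$ is admissible.

*Some finite $K$ is admissible.* Suppose $X\sim\mu$ and $Y\sim\nu$ are independent and $d(\mu,\nu)=0$. Then $H[X+Y]=H[X]=H[Y]$, so $X+Y$ is independent of $Y$. Thus $Y$ lies in one coset of the subspace $V=\{v:X+v\sim X\}$, and
$$H[\pi_VX]+\dim V=H[X]=H[Y]\le\dim V.$$
So $\mu$ is uniform on a coset of $V$, and $g(\mu)\le0$ by sparsity.

The continuous function $d(\mu,\nu)$ is therefore positive on the compact set of pairs of laws with $g(\mu)\ge\theta$. Hence there is a finite $K$ such that $g(\mu)\le\theta+K\,d(\mu,\nu)$ for all $\mu,\nu$. Averaging over two independent fibres of $T$ gives (4).

*The constant improves itself.* The admissible constants form a closed set, so let $K$ be the least one. Fix $T$, and write $d=d(T)$ and $I=I(T)$. By (M),
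$$s(Z,T^+)\ge s(Z,T),\qquad s(Z,T^{-+})\ge s(Z,T^-).$$
Conditioning reduces entropy, so $H(Z+T^-)\le H(Z+T)$ and $H(T^{-+})\le H(T^+)$. By (3), these two inequalities say that
$$s(Z,T^-)\ge s(Z,T)-d,\qquad H(T^{-+})\le H(T)+d.$$
Also $H(T^+)+H(T^-)=2H(T)$ and $\delta\le1$. Combining these facts with (4), (5) and Lemma 3 gives
$$
\begin{aligned}
2g(T)-d&\le g(T^+)+g(T^-)\le2\theta+K(2d-I),\\
g(T)-2d&\le g(T^{-+})\le\theta+3KI.
\end{aligned}
$$
Add three times the first line to the second. The terms in $I$ cancel, leaving
$$7g(T)\le7\theta+(6K+5)\,d.$$
So $(6K+5)/7$ is admissible. Minimality gives $K\le(6K+5)/7$, that is, $K\le5$. $\square$

Let $\mathbf P(\delta,\eta)$ be the statement that every $\delta$-sparse source $Z$, on any finite $\mathbb F_2$-vector space, satisfies $s(Z)\le\eta H(Z)$.

**Lemma 5 (quotients).** *Let $0<\delta\le1$.*

*(a) For every source $Z$ there is a subspace $V$ such that $\pi_VZ$ is $\delta$-sparse and $H(\pi_VZ)+\delta\dim V\le H(Z)$.*

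*(b) Let $0\le\sigma\le1$. Suppose that $s(Z)\le\sigma H(Z)$ whenever $Z^+$ is $\delta$-sparse. Then $\mathbf P\bigl(\frac{\delta}{2-\sigma},\sigma\bigr)$ holds, and hence so does $\mathbf P(\delta/2,\sigma)$.*

*Proof.* (a) Choose $V$ to minimise $H(\pi_VZ)+\delta\dim V$. Comparison with the subspaces containing $V$ gives sparsity. Comparison with $\{0\}$ gives the inequality.

(b) Let $Z$ be $\frac\delta{2-\sigma}$-sparse, and apply (a) to $Z^+$. Since $\pi_V(Z^+)=(\pi_VZ)^+$, the hypothesis applies to $\pi_VZ$. Therefore
$$
\begin{aligned}
H(Z^+)&\ge H((\pi_VZ)^+)+\delta\dim V\\
&\ge(2-\sigma)H(\pi_VZ)+\delta\dim V\ \ge\ (2-\sigma)H(Z).
\end{aligned}
$$
The last step is the sparsity of $Z$. By (3), $s(Z)\le\sigma H(Z)$. $\square$

**Proposition 6.** *$\mathbf P(2^{-k},31/k)$ holds for every integer $k\ge1$.*

*Proof.* For $k\le31$ this follows from $s(Z)\le H(Z)$. Assume it for some $k\ge31$, and put $\delta=2^{-k}$ and $\eta=31/k$. By Lemma 5(b), it suffices to prove $s(Z)\le\frac{31}{k+1}H(Z)$ when $Z^+$ is $\delta$-sparse.

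In that case $Z^-$ is also $\delta$-sparse. Write $s=s(Z)=H(Z^-)$ and $I=I(Z)$. By (M) and Lemmas 4 and 3,
$$s(Z^-)\le s(Z^-,Z^{-+})\le\delta H(Z^{-+})+5\bar d(Z^{-+})\le2\delta s+15I.$$
Insert this lower bound for $I$ in Lemma 3, and apply the induction hypothesis to $Z^+$ and $Z^-$:
$$
\begin{aligned}
2s=s(Z^+)+s(Z^-)-I&\le s(Z^+)+\tfrac{14}{15}s(Z^-)+\tfrac{2}{15}\delta s\\
&\le\eta\,(2H(Z)-s)+\tfrac{14}{15}\eta s+\tfrac2{15}\delta s\\
&=2\eta H(Z)-\tfrac1{15}(\eta-2\delta)s.
\end{aligned}
$$
Since $2\delta\le1/k$, we have $\eta-2\delta\ge30/k$. Hence $(2+2/k)s\le\frac{62}{k}H(Z)$, as required. $\square$

It remains to pass from one variable to two.

**Lemma 7.** *Assume $\mathbf P(\delta,\eta)$. If $X,Y$ are independent and $X+Y$ is $\delta$-sparse, then $s(X,Y)\le\frac\eta2(H[X]+H[Y])$.*

*Proof.* The source $F=(X\mid X+Y)$ is $\delta$-sparse by (M), and $H(F)=s(X,Y)$. Taking independent copies,
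$$
\begin{aligned}
H(F^+)&=H[X_1+X_2\mid X_1+Y_1,\,X_2+Y_2]\\
&=H[X_1+Y_2\mid X_1+Y_1,\,X_2+Y_2]\\
&\le H[X_1+Y_2\mid(X_1+Y_2)+(X_2+Y_1)]=s(X+Y).
\end{aligned}
$$
Hence
$$
\begin{aligned}
2s(X,Y)=H(F^+)+s(F)&\le s(X+Y)+s(F)\\
&\le\eta\bigl(H[X+Y]+H(F)\bigr)=\eta\bigl(H[X]+H[Y]\bigr).\qquad\square
\end{aligned}
$$

**Proof of Theorem 1.** If $\varepsilon\ge1/2$, take $V=\{0\}$. Otherwise let $k=\lceil31/(2\varepsilon)\rceil\le16/\varepsilon$. By Lemma 5(a), there is a subspace $V$ with $\dim V\le2^kH[X+Y]$ such that $\pi_VX+\pi_VY$ is $2^{-k}$-sparse. Proposition 6 and Lemma 7 give
$$s(\pi_VX,\pi_VY)\le\varepsilon\bigl(H[\pi_VX]+H[\pi_VY]\bigr).\qquad\blacksquare$$

### Consequences

**Sets of moderate doubling.** For $\pi=\pi_V$, the chain rule gives
$$H[X\mid X+Y,W,W']\le H[\pi X\mid\pi(X+Y),W,W']+H[X\mid\pi X,W].$$
In our notation, this is
$$s(Z,T)\le s(\pi Z,\pi T)+H(Z)-H(\pi Z),\quad\text{and in particular}\quad d(\pi Z)\le d(Z).\tag{6}$$
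So the subspace in Theorem 1 satisfies $H[X\mid\pi_VX]\ge s(X,Y)-\varepsilon(H[X]+H[Y])$, and likewise for $Y$. This is [CZ, Corollary 1.3].

Now let $|A+A|\le|A|^{2-\eta}$, and take $X,Y$ uniform on $A$. We obtain $\dim V\le2^{1+16/\varepsilon}\log|A|$ and
$$\mathbb E_{a\in A}\log|A\cap(a+V)|=H[X\mid\pi_VX]\ge(\eta-2\varepsilon)\log|A|.$$
This is [CZ, Theorem 1.1].

**PFR.** The proof of Lemma 4 works for any source $Z$, provided that $\theta>\max_Vg(U_V)$. Take $Z=X$ and $\delta=1/2$, so that $g(T)=\frac12H[X]-d(X,T)$. Then (4) with $T=X$ and $K=5$ gives $\min_Vd(X,U_V)\le6\,d(X,X)$. This is the form of the theorem of [GGMT] that [P] takes as input.

## 4. The sharp bound

We feed Proposition 6 back into the argument to remove its main loss.

**Lemma 8.** *There is an absolute constant $M$ such that every $\delta$-sparse source $Z$ satisfies $s(Z^+)\ge(2-M\sqrt\delta)\,s(Z)$.*

*Proof.* Put $\gamma=\sqrt\delta$, $m=2^{31}$ and $\eta=1/250$, so that $\sum_{i=0}^{30}(1-\eta/2)^i\ge30$. By enlarging $M$, we may assume that $\delta$ is small enough for Proposition 6 to give $\mathbf P(\gamma,\eta)$.

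Let $T=Z^-$ and $I=I(Z)$. Then $T$ is $\delta$-sparse and $H(T)=s(Z)$. Write $jT$ for the sum of $j$ independent copies of $T$.

Apply Lemma 5(a) to $mT$ with parameter $\gamma$. This gives a subspace $V$ with $\dim V\le mH(T)/\gamma$ such that, for $R=\pi_VT$, the source $mR$ is $\gamma$-sparse. By (M), so is $jR$ for every $1\le j\le m$. By (6) and the sparsity of $T$,
$$s(T)\le s(R)+\delta\dim V\le s(R)+m\gamma H(T).\tag{7}$$

Telescoping in two ways gives
$$\sum_{i=0}^{30}\frac{s(2^iR)}{2^{i+1}}=H(R)-\frac{H(mR)}m=\frac1m\sum_{j=1}^{m-1}s(jR,R).\tag{8}$$

*The left side of (8).* For any $\gamma$-sparse source $S$, Lemma 3 and $\mathbf P(\gamma,\eta)$ give
$$s(S^+)\ge2s(S)-s(S^-)\ge2s(S)-\eta H(S^-)=(2-\eta)s(S).$$
So $s(2^iR)\ge(2-\eta)^is(R)$ for $i\le30$, and the left side is at least $15\,s(R)$.

*The right side of (8).* Since $R^+=\pi_V(Z^{-+})$, applying (6) to each fibre gives $\bar d(R^+)\le\bar d(Z^{-+})\le3I$. By (M) and Lemma 4, for every $j<m$,
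$$s(jR,R)\le s(jR,R^+)\le2\gamma H(T)+15I.$$

Comparing the two sides gives $s(R)\le I+\gamma H(T)$. By (7), $s(Z^-)\le I+(m+1)\gamma\,s(Z)$. The lemma now follows from $s(Z^+)=2s(Z)+I-s(Z^-)$. $\square$

**Proposition 9.** *There is an absolute constant $c>0$ such that $\mathbf P(ck2^{-k},2/k)$ holds for all integers $k\ge1$.*

*Proof.* Define
$$t_k=k+\frac1k,\qquad\eta_k=\frac2{t_k},\qquad\delta_1=c,\qquad\delta_{k+1}=\frac{\delta_k}{2-\eta_{k+1}}.$$
Since $\delta_{k+1}\le\frac56\delta_k$, we can choose $c\in(0,1]$ so small that $M\sqrt{\delta_k}\le\frac{\eta_k}{k(k+1)}$ for all $k$.

We prove $\mathbf P(\delta_k,\eta_k)$ by induction. It holds for $k=1$ because $\eta_1=1$. Assume it for $k$, and let $Z^+$ be $\delta_k$-sparse. Then $Z$ is also $\delta_k$-sparse, so Lemma 8 gives
$$(2-M\sqrt{\delta_k})\,s(Z)\le s(Z^+)\le\eta_k\bigl(2H(Z)-s(Z)\bigr).$$
Dividing by $\eta_k$ and rearranging,
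$$2H(Z)\ge\Bigl(t_k+1-\frac1{k(k+1)}\Bigr)s(Z)=t_{k+1}\,s(Z).$$
Lemma 5(b) now gives $\mathbf P(\delta_{k+1},\eta_{k+1})$.

Finally, $\eta_k\le2/k$. Since $t_j\le j+1$, we also have
$$\delta_k=c\prod_{j=2}^k\frac1{2(1-1/t_j)}\ge c\prod_{j=2}^k\frac{j+1}{2j}=c(k+1)2^{-k}.\qquad\square$$

**Proof of Theorem 2.** *Upper bounds.* Repeat the proof of Theorem 1, using Proposition 9 with $k=\lceil1/\varepsilon\rceil$. This gives $L(\varepsilon)\le2^k/(ck)=O(\varepsilon2^{1/\varepsilon})$.

For (2), take $k=\lceil2/\varepsilon\rceil+2$, and apply Lemma 5(a) to $X$ with $\delta=ck2^{-k}$. By (6) and Proposition 9,
$$d(X)\ge d(\pi_VX)\ge\Bigl(1-\frac2k\Bigr)H[\pi_VX]\ge\frac{H[\pi_VX]}{1+\varepsilon}.$$
So $C(\varepsilon)\le2^k/(ck)=O(\varepsilon4^{1/\varepsilon})$.

*Lower bounds.* We use the Bernoulli example of [CZ] and [P, Proposition 9.3]. Let $X,Y\in\mathbb F_2$ be independent, each equal to $1$ with probability $p$. As $p\to0$,
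$$H[X]=p\log(e/p)+O(p^2),\qquad s(X)=2p+O\bigl(p^2\log(1/p)\bigr),$$
and so
$$\frac{s(X)}{H[X]}=\frac2{\log(e/p)}+O(p).$$
Since $\log e<2$, the following hold for all small $\varepsilon$.

- If $p=4\cdot2^{-1/\varepsilon}$, the ratio exceeds $2\varepsilon$, so $V=\{0\}$ fails (1). Hence $\dim V=1$, and $L(\varepsilon)\ge1/(2H[X])=\Omega(\varepsilon2^{1/\varepsilon})$.
- If $p=4^{-1/\varepsilon}$, the ratio exceeds $\varepsilon/(1+\varepsilon)$, so $V=\{0\}$ fails (2). Hence $\dim V=1$, and $C(\varepsilon)\ge1/H[X]=\Omega(\varepsilon4^{1/\varepsilon})$. $\blacksquare$

## References

[A] E. Arıkan, *Channel polarization: a method for constructing capacity-achieving codes for symmetric binary-input memoryless channels*, IEEE Trans. Inform. Theory 55 (2009), 3051–3073.

[ASSV] E. Abbe, C. Sandon, V. Shashkov and M. Viazovska, *Polynomial Freiman–Ruzsa, Reed–Muller codes and Shannon capacity*, arXiv:2411.13493.

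[CZ] A. Cohen and D. Zakharov, *Moderate-doubling sets in $\mathbb F_2^n$ intersect subspaces*, arXiv:2512.19884 (2025).

[GGMT] W. T. Gowers, B. Green, F. Manners and T. Tao, *On a conjecture of Marton*, Ann. of Math. (2) 201 (2025), 515–549.

[P] J. Park, *Dimension-free exponential entropy quotients over $\mathbb F_2$*, arXiv:2610.38525 (2026).
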